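\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\WPW}{\mathrm{Wh}\circ\mathrm{P}\circ\mathrm{WhL}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\begin{document}

\title{Trivial Lagrangians without Handle Slides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freedman and Krushkal stated that the links $\WPW$, which are universal for $4$-dimensional surgery, become Lagrangian-trivial after handle slides. We give a short proof, the same for all multiplicities and all clasp signs, that these links are Lagrangian-trivial as they stand. This also repairs the original argument, whose construction is obstructed for two clasps of equal sign and for three or more parallel copies.
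\end{abstract}

\maketitle

\section{Introduction}

Topological surgery in dimension four is available for ``good'' fundamental groups \cite{FQ}; a recent preprint \cite{O} announces that non-abelian free groups are not good. The surgery conjecture for all groups is equivalent to the assertion that every good boundary link is freely slice. By \cite{FK1} and \cite[Section 1]{FK}, it is enough to consider the links
\[
\WPW .
\]
Such a link is made from the Whitehead link $\mathrm{WhL}=J_1\cup J_2$ by taking any number of $0$-framed parallels of each component, and replacing each parallel by an untwisted Whitehead double. Every clasp may have either sign.

Cha, Kim and Powell \cite{CKP} proved that a good boundary link is freely slice if its Seifert surfaces carry a homotopically trivial$^+$ good basis. Freedman and Krushkal \cite{FK} considered a weaker condition, Lagrangian triviality, which involves only half of a basis. Their main theorem says that the links above satisfy it. Their argument changes the link by handle slides and finds the Lagrangian in diagrams. It treats two parallels in two cases, according to the clasp signs, and more parallels by analogy.

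The proof given here uses no diagrams, has no cases, and leaves the link unchanged. It rests on two observations. First, passing a band of a Seifert surface through itself is harmless, because the Lagrangian can be led around the crossing on a tube. Second, the components near $J_1$ bound nested genus two surfaces in a handlebody, each carrying two curves which are null-homotopic there. The only obstruction to shrinking such a pair is its equivariant linking number, and a short computation removes it by passing bands through themselves.

Stabilization was used to improve the curves on a Seifert surface by Cochran and Davis \cite{CD} and by Jang, Kim and Powell \cite{JKP}. Our band move is a framed special case of Kauffman's pass move \cite{K}. The computation uses Fox derivatives \cite{Fox} and a polarization identity, in the spirit of the Engel relations of \cite{FK2}. From the literature we need only the normal form of a two-bridge link and one theorem of Milnor \cite{M}.

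Section \ref{main} contains the proof. Section \ref{correction}, on which the proof does not depend, shows that the construction in \cite{FK} cannot be carried out in general.

\section{Main results}\label{main}

Let $S$ be a union of disjoint Seifert surfaces, one for each component of a link $L$. A \emph{Lagrangian} on $S$ is a collection of disjoint simple closed curves forming a basis of a half-rank summand of $H_1(S;\Z)$ on which the Seifert form vanishes. Thus the curves are $0$-framed by $S$ and have zero linking numbers. The Lagrangian is \emph{trivial} if it is a homotopically trivial link, and $L$ is \emph{Lagrangian-trivial} if some $S$ carries a trivial Lagrangian. As in \cite[Theorem 2.1]{FK}, nothing is required of the other entries of the Seifert matrix.

\begin{theorem}\label{thm}
Every link $\WPW$, with any numbers of parallels and any clasp signs, is Lagrangian-trivial. No handle slides are needed.
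\end{theorem}

\subsection{Self-passes}
Let $E$ be an embedded disk transverse to $S$, with $\partial E\cap S=\emptyset$. To \emph{twist along $E$} is to give everything passing through $E$ a full twist, right or left. This re-embeds $S$, changing it only in a ball. With a sign depending only on the handedness,
\begin{equation}\label{twist}
\lk(x,y)\ \text{ changes by }\ \pm(E\cdot x)(E\cdot y),
\end{equation}
and the framing of a curve $x\subset S$ changes by $\pm(E\cdot x)^2$.

Call the twist a \emph{self-pass} if $E\cap S$ consists of two parallel proper arcs of $S$, and the band which they cut across goes through $E$ once in each direction. A self-pass changes no framings or linking numbers, and its inverse is a self-pass. A \emph{stabilization} of $S$ is the result of successively adding tubes to the surfaces, keeping them disjoint and oriented. It has the same boundary as $S$.

\begin{lemma}\label{bridge}
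Let $S'$ be obtained from $S$ by a self-pass. If some stabilization of $S$ carries a trivial Lagrangian, then so does some stabilization of $S'$.
\end{lemma}

\begin{proof}
Let $R\subset S$ be the rectangle between the two arcs. By an isotopy preserving $S$, bring the arcs close together, and shrink $E$ to a thin neighborhood of the arcs and of a path joining an endpoint of one to an endpoint of the other. Now $E\cup R$ is close to a graph, so by general position the tubes of the given stabilization miss it. We may therefore assume that $S$ itself carries a trivial Lagrangian $b$, whose strands cross $R$ in parallel.

Attach a small unknotted tube with one foot just before $R$ and the other just after it, arching over $E$ like a bridge. Lift all the strands of $b$ crossing $R$ onto the top of the bridge. Let $c$ be the curve which runs along the underside of the bridge and returns through $R$. It bounds a disk under the arch. So $b\cup c$ is the old framed link together with a split $0$-framed unknot, and is a trivial Lagrangian on the stabilized surface.

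The disk $E$ now misses $b$ and meets $c$ twice, with opposite signs. Twisting along $E$ changes a crossing of $c$ with itself and preserves framings. This gives a trivial Lagrangian on a stabilization of $S'$.
\end{proof}

\subsection{Seifert surfaces}\label{surfaces}
The theorem is invariant under reflection, so we may take $\mathrm{WhL}$ to be the two-bridge link $\mathfrak b(8,3)$ in Schubert's normal form \cite[Chapter 12]{BZ}. Each component consists of an overpass, in the ball above the bridge sphere, and an underpass, just below that sphere. The exterior $H$ of the two overpasses in the upper ball is a genus two handlebody. Its group $\pi$ is free on the meridians $v$ of $J_1$ and $t$ of $J_2$.

The underpass of $J_1$ goes beneath the two overpasses alternately, with signs $(-1)^{\lfloor 3i/8\rfloor}$ for $i=1,\dots,7$. It therefore spells $tvt^{-1}v^{-1}t^{-1}vt$. Closing it up along the overpass, so that the exponent sum of $v$ is zero, gives a simple closed curve on $\partial H$,
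\begin{equation}\label{lambda}
\lambda=tvt^{-1}v^{-1}t^{-1}vt\,v^{-1}=ts^{-1}t^{-1}s,\qquad\text{where } s=vtv^{-1}.
\end{equation}
Near $\lambda$, the surface $\partial H$ can be taken to be the boundary of a tubular neighborhood of $J_1$. Thus $\lambda$ is the preferred longitude of $J_1$, it is $0$-framed by $\partial H$, and it crosses the meridian $v\subset\partial H$ once.

Let $m,n\subset\partial H$ bound the meridian disks of $H$ dual to $v,t$ respectively. Let $F$ be $\partial H$ minus a small open disk about the base point, which we put at the start of $\lambda$, off $m\cup n$. Call $w\in\pi$ \emph{simple} if it is freely homotopic in $H$ to a simple closed curve on $\partial H$. Dragging that curve to the base point along a suitable path represents $w$ itself by a simple loop on $\partial H$, and hence by a proper arc in $F$. For $w=\lambda$ we use the curve \eqref{lambda}. However $F$ is embedded, $E_w$ will denote a thin disk meeting $F$ transversely in just this arc.

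Suppose $L=\WPW$ involves $k$ parallels of $J_1$. Divide a collar of $\partial H$ in $H$ into layers $C_1,\dots,C_k$, numbered from the outside in. Place a copy of $F$ in the middle of each layer. The copies of $\lambda$ are then $0$-framed parallels of $J_1$. Twist the $i$th copy of $F$ along $E_\lambda$, and call the result $F_i$, with curves $m_i,n_i$.

The knot $\partial F_i$ is an untwisted Whitehead double of the $i$th parallel. Indeed, before the twist it also bounds a punctured thin torus which agrees with $F$ near $\lambda$. This is a plumbing of two untwisted annuli, one longitudinal and one meridional. The twist along $E_\lambda$ puts a full twist into the meridional annulus, producing the usual Seifert surface of the double. We choose the handedness to give the required clasp.

For the remaining components of $L$ take the usual genus one surfaces, in a neighborhood of $J_2$ disjoint from $H$. Together with the $F_i$ they form disjoint Seifert surfaces $S$ for $L$. Let $b$ consist of all the $m_i$ and $n_i$, and one parallel of $J_2$ on each genus one surface. These curves are disjoint and form a basis of a half-rank summand of $H_1(S;\Z)$. They are $0$-framed, because $E_\lambda\cdot m$ and $E_\lambda\cdot n$ are the exponent sums in \eqref{lambda}, which vanish.

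\subsection{Linking in the handlebody}
Let $m\cup n$ be any link in the interior of $H$ with null-homotopic components. Fix lifts $\tilde m,\tilde n$ to the contractible universal cover $\tilde H$, and put
\[
\Lambda(m,n)=\sum_{g\in\pi}\lk(\tilde n,g\tilde m)\,g\ \in\ \Z\pi .
\]

\begin{lemma}\label{milnor}
If $\Lambda(m,n)=0$, then $m\cup n$ is link homotopic in $H$ to an unlink in a small ball.
\end{lemma}

\begin{proof}
Let $A$ be the kernel of $\pi_1(H\setminus m)\to\pi$. By \cite[Theorem 3]{M}, two loops which are conjugate in $\pi_1(H\setminus m)/[A,A]$ form link homotopic links with $m$. Now $A$ is the fundamental group of $\tilde H\setminus\bigcup_g g\tilde m$. So $A/[A,A]$ is free abelian on the meridians of the curves $g\tilde m$, and $n$ has coordinates $\lk(\tilde n,g\tilde m)=0$. Thus $n$ can be replaced by a tiny circle, after which $m$ can be shrunk.
\end{proof}

A twist along a disk $E\subset H$ lifts to twists along all translates of a lift $\tilde E$. Summing \eqref{twist} over these shows that $\Lambda$ changes by $\pm\bar\beta\alpha$, where
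\[
\alpha=\sum_g(\tilde E\cdot g\tilde m)\,g,\qquad \beta=\sum_g(\tilde E\cdot g\tilde n)\,g,
\]
and the bar is the anti-involution $g\mapsto g^{-1}$ of $\Z\pi$.

Apply this to $m,n\subset F$, with the lifts crossed by the lifts of $v$ and $t$ starting at the base point. For $E=E_w$, the sums $\alpha,\beta$ record the crossings of the lifted arc $w$ with the lifts of $m$ and $n$. They are therefore the Fox derivatives $w_v,w_t$, determined by
\[
v_v=t_t=1,\qquad v_t=t_v=0,\qquad (ww')_x=w_x+w\,w'_x .
\]
The count takes place in a covering of $F$, so earlier twists do not affect it. Before any twisting, $m$ and $n$ bound disjoint disks and $\Lambda=0$. Hence
\begin{equation}\label{start}
\Lambda(m_i,n_i)=\pm\overline{\lambda_t}\,\lambda_v .
\end{equation}

Next let $w$ be simple and $g\in\pi$. Join two oppositely oriented parallel copies of $E_w$ into one oriented disk, by a strip in $C_i\setminus F_i$ following $g$. Any $g$ can be used, since $\pi_1(C_i)\to\pi$ is onto and $F_i$ is a thickened graph. The twist along this disk is a self-pass, with $\alpha=(1-g)w_v$ and $\beta=(1-g)w_t$. So a self-pass in $C_i$ adds to $\Lambda(m_i,n_i)$, with either sign, the element
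\[
Q_g(w)=\overline{w_t}\,\delta_g\,w_v,\qquad \delta_g=2-g-g^{-1}.
\]
Let $\mathcal R\subset\Z\pi$ be the additive subgroup generated by these elements.

\begin{lemma}\label{algebra}
$\overline{\lambda_t}\,\lambda_v\in\mathcal R$.
\end{lemma}

\begin{proof}
Suppose that both $w$ and $w^{-1}\lambda$ are simple. Since $(w^{-1}\lambda)_x=w^{-1}(\lambda_x-w_x)$, the group $\mathcal R$ contains, for every $g$,
\[
P(w):=Q_g(\lambda)+Q_g(w)-Q_{w^{-1}gw}(w^{-1}\lambda)
=\overline{\lambda_t}\,\delta_g\,w_v+\overline{w_t}\,\delta_g\,\lambda_v .
\]
This applies to the following six elements.
\[
\begin{array}{c|cccccc}
w   & v & v^{-1}  & vt & tv^{-1}  & t & s\\ \hline
w_t & 0 & 0       & v  & 1        & 1 & v\\
w_v & 1 & -v^{-1} & 1  & -v^{-1}s & 0 & 1-s
\end{array}
\]
Indeed, $v^{\mp1}\lambda$ are represented by Dehn twists of $\lambda$ about the meridian $v$, which gives the first two. The next two are their images under the automorphisms $v\mapsto vt^{\pm1}$, $t\mapsto t$, which fix $s$ and $\lambda$ and are induced by homeomorphisms of $H$. Finally, $t$, $s$, $t^{-1}\lambda$ and $s^{-1}\lambda$ are all conjugate to $t^{\pm1}$.

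For $p,q\in\Z\pi$, write $p\equiv q$ if $\overline{\lambda_t}(p-q)\in\mathcal R$. Such congruences can be added and subtracted. The elements $P(v)$, $P(vt)-P(s)$, $-P(v^{-1})$ and $P(t)-P(tv^{-1})$ show that $\delta_g\omega\equiv0$ for $\omega=1,\ s,\ v^{-1},\ v^{-1}s$ respectively. Putting $g=h\omega^{-1}$, we obtain
\begin{equation}\label{reflect}
h+\omega h^{-1}\omega\equiv2\omega\qquad\text{for all } h\in\pi \text{ and these four }\omega .
\end{equation}
For $\omega=1$ or $v^{-1}$, subtract \eqref{reflect} for the pair $(h,\omega)$ from \eqref{reflect} for the pair $(\omega h^{-1}\omega,\ \omega s)$. The results are
\[
shs-h\equiv2(s-1),\qquad ths-h\equiv 2v^{-1}(s-1).
\]
Write $h\sim h'$ if $h(1-s)\equiv h'(1-s)$. The right sides above do not depend on $h$, so comparing these congruences for $h$ and for $hs$ gives $shs\sim h\sim ths$. Also $s\sim1$, by \eqref{reflect} with $h=1$ and $\omega=s$. Therefore
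\[
ts^{-1}t^{-1}\sim s^{-1}t^{-1}s^{-1}\sim t^{-1}\sim s\sim 1\sim s^{-2}\sim ts^{-1}.
\]
Differentiating \eqref{lambda} now gives $\lambda_v=(ts^{-1}t^{-1}-ts^{-1})(1-s)\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Take $S$ and $b$ as in Section \ref{surfaces}. By \eqref{start} and Lemma \ref{algebra}, self-passes within the layers $C_i$ make every $\Lambda(m_i,n_i)$ vanish. Call the resulting surfaces and curves $S'$ and $b'$. The curves are still $0$-framed.

For $i=k,k-1,\dots,1$ in turn, apply Lemma \ref{milnor} to $m_i\cup n_i$ in the smaller copy of $H$ bounded by the outer boundary of $C_i$, and discard the resulting split unlink. At each step this handlebody is disjoint from the other remaining curves. What is left at the end consists of $0$-framed parallels of the unknot $J_2$, and is an unlink. Hence $b'$ is a trivial Lagrangian on $S'$.

Now undo the self-passes one at a time. By Lemma \ref{bridge}, some stabilization of $S$ carries a trivial Lagrangian, and its boundary is $L$.
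\end{proof}

\section{Correction}\label{correction}

Let $V$ be a solid torus neighborhood of a component of $\mathrm{WhL}$, containing $r$ of the Whitehead doubles with their usual genus one surfaces $G_1,\dots,G_r$. The argument of \cite{FK} (we refer to the arXiv version) performs handle slides in $V$, each of which bands a parallel copy of one surface to another. On the resulting surfaces $S_1,\dots,S_r$ it requires a Lagrangian whose curves on all but one of the $S_i$ are trivial in $V$. The Seifert form restricts this as follows.

\begin{claim}
Suppose that $p$ of the clasps are positive and $q$ are negative. If the curves of a Lagrangian on $S_1\cup\dots\cup S_r$ are null-homologous in $V$ on $d$ of the surfaces, then $d\le\min(p,q)$.
\end{claim}

\begin{proof}
Let $h_j$ be the core of the twisted band of $G_j$. Its framing $\varepsilon_j=\pm1$ is determined by the clasp. Orient $h_j$ so that the winding number in $V$ of any $x\in H_1(G_j)$ is the intersection number $x\cdot h_j$.

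Each $S_i$ is a boundary connected sum of parallel copies of the $\pm G_j$, and the algebraic multiplicities form an invertible matrix $(c_{ij})$. Let $\eta_i\in H_1(S_i)$ be the corresponding signed sum of copies of the $h_j$. The winding number of $x\in H_1(S_i)$ is then $x\cdot\eta_i$. Parallel copies of $h_j$ have linking number $\varepsilon_j$, and copies of different $h_j$ are unlinked. So the Seifert form $\theta$ satisfies
\[
\theta(\eta_i,\eta_l)=\sum_j\varepsilon_j\,c_{ij}\,c_{lj}.
\]
If the Lagrangian curves on $S_i$ have winding number zero, then $\eta_i$ is orthogonal to their span under the intersection form, and hence lies in that span. Thus $d$ rows of $(c_{ij})$ span an isotropic subspace for the form $\mathrm{diag}(\varepsilon_1,\dots,\varepsilon_r)$. Such a subspace has dimension at most $\min(p,q)$.
\end{proof}

The construction needs $d=r-1$, which forces either $r=1$, or $r=2$ with opposite clasps. So Case 1 of \cite{FK} is unaffected, but Case 2 and the extension to more parallels fail. In Case 2, for example, the Lagrangian would have to contain a class of self-linking $\pm2$ in its span. By Theorem \ref{thm}, the statement of \cite[Theorem 2.1]{FK} nevertheless holds in full.

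\end{document}
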